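\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,tikz-cd,enumitem}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introA}{Theorem${}^\dagger$ \ref{T:abelian}}
\newtheorem*{introB}{Theorem${}^\dagger$ \ref{T:theta}}
\newtheorem*{introC}{Theorem${}^\dagger$ \ref{T:rigid}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\bC{\mathbb{C}} \def\bQ{\mathbb{Q}} \def\bR{\mathbb{R}} \def\bZ{\mathbb{Z}}
\def\bi{\mathbf{i}} \def\bs{\backslash} \def\olB{{\overline{B}}}
\def\fc{\mathfrak{c}} \def\fe{\mathfrak{e}} \def\ff{\mathfrak{f}}
\def\fg{\mathfrak{g}} \def\fh{\mathfrak{h}} \def\fs{\mathfrak{s}}
\def\sC{\mathscr{C}} \def\sD{\mathscr{D}} \def\sJ{\mathscr{J}}
\def\sM{\mathscr{M}} \def\sQ{\mathscr{Q}} \def\sS{\mathscr{S}}
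\def\s{\sigma} \def\tPhi{\widetilde\Phi}
\def\Zc{Z^{\mathrm{c}}} \def\Zw{Z^{\mathrm{w}}} \def\Gu{\Gamma^{\mathrm{u}}}
\def\Gr{\mathrm{Gr}} \def\Ad{\mathrm{Ad}} \def\ad{\mathrm{ad}}

\begin{document}
\title{Short proofs for period maps at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a simple normal crossing divisor in a projective manifold, and
suppose that its complement carries a polarized variation of Hodge structure.
Green, Griffiths and Robles proved three theorems about the nilpotent orbits
along a stratum of $Z$. When the graded Hodge structure is fixed, the level one
extension data move in an abelian variety. A theta bundle on that variety pulls
back to a combination of the normal bundles of the components of $Z$. The higher
extension data are rigid modulo local monodromy. We give short proofs of all
three. The formula for the theta bundle is read off from the rule for changing
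normal coordinates, and it holds on the whole stratum. Rigidity follows from one
application of the maximum principle, to an abelian quotient of a minimal Lie
algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}

Throughout, $\olB$ is a smooth complex projective variety and
$Z=Z_1\cup\dots\cup Z_\nu$ is a simple normal crossing divisor. On $B=\olB-Z$ we
are given a polarized integral variation of Hodge structure of weight $n$ whose
local monodromies are unipotent. Write $(V_\bZ,Q)$ for a reference fibre, $G$ for
the isometry group of $Q$, and $\fg$ for its Lie algebra. The monodromy group is
$\Gamma\subset G_\bZ$, the period map is $\Phi:B\to\Gamma\bs\sD$, and the compact
dual of $\sD$ is $\check\sD$. Put
\[
  Z_J=\bigcap_{j\in J}Z_j,\qquad Z_J^*=Z_J-\bigcup_{j\notin J}Z_j .
\]
As in \cite{GGR}, the $Z_J$ are taken to be connected.

\subsection{Nilpotent orbits along a stratum}

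Fix a stratum $Z_I^*$. The logarithms $N_i$ of the monodromies around the $Z_i$,
$i\in I$, generate a cone $\s_I$, with weight filtration $W$ and centralizer
$\Gamma_I\subset\Gamma$. Let $\sM_I$ be the space of mixed Hodge structures
$(W,F)$ polarized by $\s_I$. It has quotients $\sM_I\to\sM_I^1\to\sD_I$. The last
one records the graded Hodge structure. The middle one also records the level one
extension data, that is, the extensions between adjacent weights. The limit mixed
Hodge structures along $Z_I^*$ define maps $\Psi_I$, $\Theta_I$ and $\Phi_I$ to
the three terms of
\[
  (\Gamma_I\exp(\bC\s_I))\bs\sM_I
  \ \xrightarrow{\ \pi_1\ }\ \Gamma_I\bs\sM_I^1
  \ \xrightarrow{\ \pi_0\ }\ \Gamma_I\bs\sD_I .
\]
The maps $\Theta_I$ and $\Phi_I$ extend to the set $\Zw_I\subset Z_I$ on which
the weight filtration remains $W$.

\subsection{Aim and results}

Green, Griffiths and Robles determined how these maps are related
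\cite[Theorems 4.1, 5.1 and 6.9]{GGR}. Our aim is to prove their theorems
directly from the classical local theory, using no result of \cite{GGR} or of its
companion \cite{GGR0}. A dagger marks an abridged statement, whose full form
appears later under the same number.

\begin{introA}
A connected component $A$ of a $\Phi_I$--fibre is mapped by $\Theta_I$ into a
finite quotient of a translate of an abelian variety. This abelian variety is
polarized by theta bundles $\Lambda_M$ defined over $\Gamma_I\bs\sM_I^1$.
\end{introA}

The central result identifies the pull-back of $\Lambda_M$.

\begin{introB}
The numbers $\sQ(M,N_j)$ are integers, and on $\Zw_I$ there is an isomorphism
\[
  \Theta_I^*\Lambda_M\ \simeq\ \sum_j\sQ(M,N_j)\,[Z_j]\big|_{\Zw_I}.
\]
\end{introB}

In \cite{GGR} this is proved on each $A$ separately. That proof uses a theorem of
\cite{GGR0} on the monodromy near $A$, builds a second line bundle on a
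neighborhood of $A$, and compares two factors of automorphy. We present
$\Lambda_M$ as the bundle attached to a character of the group acting along the
fibres of $\sM_I\to\sM_I^1$. A limit Hodge filtration is then a frame of
$\Lambda_M$. A change of normal coordinates multiplies this frame by a monomial,
and that is the entire proof.

\begin{introC}
Let $A$ be a connected component of a $\Theta_I$--fibre. The monodromy logarithms
met along $A$ span a Lie algebra $\fs$, and the limit Hodge filtrations along $A$
lie in a single orbit of $\exp(\fs_\bC)$.
\end{introC}

The proof in \cite[\S6]{GGR} is an induction on the level of the extension data.
At each level it improves the monodromy group, the definition of the cones and an
extension of $\Psi_I$. We keep its underlying idea, that compactness and
horizontality together force constancy. In place of the induction we take a
smallest mixed Hodge Lie algebra that accounts for the monodromy and the limit
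filtrations along $A$. The maximum principle shows that its abelianization is
spanned by monodromy logarithms. The local lifts of $\Phi$, $\Psi_I$ and
$\Theta_I$ in \cite[Theorem 6.9]{GGR} come afterwards, as a consequence
(Theorem \ref{T:lift}). Remarks \ref{R:compact} and \ref{R:reading} spell out the
hypotheses and conventions that the statements in \cite{GGR} leave implicit.

\begin{remark}[Related work on variations of mixed Hodge structure]
The analogue of Theorem \ref{T:abelian} for mixed period maps is due to Bakker,
Brunebarbe and Tsimerman \cite[Proposition 2.17, Corollary 2.18]{BBT}. Their theta
bundle comes from the biextension torsor (cf.\ \cite{H}), whose points are mixed
Hodge structures with prescribed level one data. Our description of $\Lambda_M$
follows that model. The study of unipotent monodromy through a mixed Hodge
structure on its Lie algebra goes back to Hain and Zucker \cite{HZ}.
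\end{remark}

\begin{remark}[Related work of Liu and Shen]
The trace functional $\mu$ of \S\ref{S:bundle} also appears in \cite{LS}, where it
is used to construct projective completions of period maps. That paper obtains
local equations for a boundary divisor from a character, and proves an
intersection formula in which the cone is allowed to change. It treats rigidity
for a fixed cone by induction on the distance between weights; see
\cite[\S0]{LS}.
\end{remark}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Review of the local theory}

\subsection{Charts}\label{S:charts}

A \emph{marking} at a point of $B$ is an identification of the fibre of the local
system with $V_\bZ$ by parallel transport. Any two differ by an element of
$\Gamma$. A \emph{chart} $c$ centered at $o\in Z_J^*$ consists of
\begin{itemize}
\item a polydisc $U_c$ about $o$, with coordinates $((t_j)_{j\in J},w)$, on which
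$Z_j=\{t_j=0\}$ and which meets no other component of $Z$;
\item a flat marking on the universal cover of $B\cap U_c$, on which the functions
$\ell(t_j)=(\log t_j)/2\pi\bi$ serve as coordinates.
\end{itemize}
The group $\Gamma$ acts on charts by changing the marking. A chart determines
commuting nilpotent operators $N_j=N_j^c\in\fg_\bQ$, $j\in J$, such that the
$e^{N_j}\in\Gamma$ are the local monodromies. It also determines a lift $\tPhi_c$
of $\Phi$, which is multiplied by $e^{N_j}$ when $\ell(t_j)$ increases by one. Put
$\s_J=\sum_{j\in J}\bQ_{>0}N_j$.

\subsection{Classical results}\label{S:classical}

Let $W(N)$ be the weight filtration of a nilpotent $N$, centered at $n$. A mixed
Hodge structure $(W,F)$ with $F\in\check\sD$ is \emph{polarized by $N$} if
$W=W(N)$, if $NF^p\subset F^{p-1}$ for all $p$, and if $Q(\cdot,N^k\cdot)$
polarizes
\[
  P_{n+k}(N)=\ker\{N^{k+1}:\Gr^W_{n+k}\to\Gr^W_{n-k-2}\}
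\]
for all $k\ge0$. A tangent vector to $\check\sD$ at $F$ is \emph{horizontal} if it
is induced by an element of $F^{-1}\fg$. We use the following facts.
\begin{enumerate}[label=(\Alph*),itemsep=3pt]
\item\label{i:orbit}
The map $F_c=\exp(-\sum_{j\in J}\ell(t_j)N_j)\,\tPhi_c$ extends to a holomorphic
map $U_c\to\check\sD$ \cite[(4.12)]{S}.
\item\label{i:lmhs}
All $N\in\s_J$ have the same weight filtration $W(\s_J)$, and $(W(\s_J),F_c(o))$
is a mixed Hodge structure polarized by each of them \cite[(6.16)]{S},
\cite[(3.3)]{CK}. In particular every $N_j$ has type $(-1,-1)$.
\item\label{i:relative}
Let $I\subset J$ and $N\in\s_J$. On $\Gr_k^{W(\s_I)}$, the filtration induced by
$W(\s_J)$ is the weight filtration, centered at $k$, of the operator induced by
$N$ \cite[(3.3)]{CK}.
\item\label{i:adjoint}
If $N$ polarizes $(W,F)$, then $\ad N$ polarizes the induced mixed Hodge structure
on $\fg$, in weight $0$, with respect to $\sQ(x,y)=-\mathrm{tr}(xy)$. This holds
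because polarized mixed Hodge structures correspond to nilpotent orbits
\cite[(6.16)]{S}, \cite[(3.13)]{CKS}.
\item\label{i:schwarz}
A period domain has an invariant metric for which horizontal holomorphic maps from
the Poincar\'e upper half plane do not increase distances \cite[(3.17)]{S}.
\end{enumerate}

\subsection{Change of chart}\label{S:change}

Let $c$ and $c'$ be charts centered on $Z_J^*$ and $Z_{J'}^*$, and let
$x\in Z_K^*\cap U_c\cap U_{c'}$. Near $x$, choose branches of $\ell(t_j)$ for
$j\in J-K$, of $\ell(t_j')$ for $j\in J'-K$, and of $\ell(t_j/t_j')$ for $j\in K$.
All of these are holomorphic at $x$. They match up sheets of the two universal
covers near $x$, and there the markings differ by some $\gamma\in\Gamma$. We call
$\gamma$ a \emph{transition} from $c$ to $c'$ at $x$. We have
$N_j'=\Ad_\gamma N_j$ for $j\in K$, and the equation $\tPhi_{c'}=\gamma\tPhi_c$
becomes
\begin{equation}\label{E:change}
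  F_{c'}=\exp\Big(-\sum_{J'-K}\ell(t_j')N_j'\Big)\,\gamma\,
  \exp\Big(\sum_{J-K}\ell(t_j)N_j+\sum_K\ell(t_j/t_j')N_j\Big)F_c .
\end{equation}
Other branches multiply $\gamma$ on the left by local monodromies of $c'$, and on
the right by those of $c$. The resulting double coset is locally constant in $x$.

In particular, restricting $c$ to a small polydisc about $x$ replaces $F_c$ by
\begin{equation}\label{E:restrict}
  F_{c,K}=\exp\Big(\sum_{J-K}\ell(t_j)N_j\Big)F_c .
\end{equation}
On a slice where the $t_j$, $j\in K$, are nonzero constants, $F_{c,K}$ is a
$G_\bC$--translate of $\tPhi_c$ and so is horizontal. By continuity,
\emph{$F_{c,K}$ is horizontal along $Z_K^*$}.

\subsection{Spaces of polarized mixed Hodge structures}

By \S\ref{S:change}, the $\Gamma$--conjugacy class of the tuple $(N_i)_{i\in I}$
is constant along $Z_I$. Fix a representative and put $W=W(\s_I)$. From now on
\emph{all charts are centered on $Z_I$ and have these $N_i$}. Let $C\subset G$ be
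the centralizer of the $N_i$, with Lie algebra $\fc$, and put
$\Gamma_I=\Gamma\cap C$. Transitions at points of $Z_I$ lie in $\Gamma_I$. The
group $C$ preserves $W$. For $a\ge1$ set
\[
  \fc^{-a}=\fc\cap W_{-a}\fg,\qquad C^{-a}=\exp(\fc^{-a}),\qquad
  \Gamma_I^{-a}=\Gamma\cap C^{-a}.
\]

Let $\sM_I$ be the set of $F\in\check\sD$ for which $(W,F)$ is a mixed Hodge
structure polarized by every $N\in\s_I$. For such $F$, each $\fc^{-a}$ is a mixed
Hodge substructure of $\fg$. The set $\sM_I$ is stable under $C_\bR$ and
$C_\bC^{-1}$, and each of its components is open in a $C_\bC$--orbit \cite{KP}. So
\[
  \sM_I\ \longrightarrow\ \sM_I^1=C_\bC^{-2}\bs\sM_I\ \longrightarrow\
  \sD_I=C_\bC^{-1}\bs\sM_I
\]
are submersions of complex manifolds.

Given $F\in\sM_I$, write $V^{p,q}$ and $\fg^{p,q}$ for the Deligne splittings, and
put
\[
  \ff^\perp=\bigoplus_{p<0}\fg^{p,q},\qquad \sS=\exp(\ff^\perp)F,\qquad
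  F_\infty^b=\bigoplus_{q\le n-b}V^{p,q}.
\]
The Schubert cell $\sS$ is open in $\check\sD$. Let $\sS_I^1$ be the image of
$\sM_I\cap\sS$ in $\sM_I^1$.

\subsection{Abelian quotients of unipotent orbits}

\begin{lemma}\label{L:alpha}
Let $F\in\sM_I$. Let $\fh'\subset\fh\subset\fc_\bR^{-1}$ be real Lie subalgebras
that are mixed Hodge substructures, with $[\fh,\fh]\subset\fh'$, and put
$H=\fh/\fh'$. Then $e^xF\mapsto x$ defines a holomorphic surjection
\[
  \alpha:\exp(\fh_\bC)F\ \longrightarrow\ H_\bC/F^0H,
  \qquad \alpha(e^yF')=y+\alpha(F')\quad(y\in\fh_\bC).
\]
Its fibres are the orbits of $\exp(\fh'_\bC)$, and it sends horizontal vectors
into $F^{-1}H/F^0H$.
\end{lemma}

\begin{proof}
The logarithm induces a homomorphism $\exp(\fh_\bC)\to H_\bC$ with kernel
$\exp(\fh_\bC')$, and the stabilizer of $F$ is $\exp(F^0\fh)$. This gives
everything but the last claim. The tangent vector at $gF$ induced by
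$y\in\fh_\bC$ is horizontal exactly when $\Ad_g^{-1}y\in F^{-1}\fh$. As
$g\in\exp(\fh_\bC)$ acts trivially on $H$, the class of such a $y$ lies in
$F^{-1}H$.
\end{proof}

\section{Extensions with compact fibres}

This section defines the three maps and prepares for the study of their fibres.
Lemmas \ref{L:weight} and \ref{L:compact} are known; see \cite[Appendix B]{GGR0}
and \cite[\S9]{G}. We include proofs.

\subsection{Extension of the three maps}

Let $\Zw_I$ be the union of the $Z_J^*$ with $J\supset I$ and $W(\s_J)=W$. Let
$\Zc_I$ be the union of those with $J\supset I$ and $\bQ\s_J=\bQ\s_I$, where
$\bQ\s$ denotes the linear span.

\begin{lemma}\label{L:weight}
A chart $c$ is centered on $\Zw_I$ if and only if all the $N_j^c$ act as zero on
$\Gr^WV$. In that case $N_j^c\in\fc^{-2}$, the set $Z_I\cap U_c$ is contained in
$\Zw_I$, and $F_c$ maps it into $\sM_I$.
\end{lemma}

\begin{proof}
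If $W(\s_J)=W$, then $N_j\in\fc^{-2}$ by \ref{i:lmhs}. Conversely, suppose that
the $N_j$ act as zero on each $\Gr^W_k$. By \ref{i:relative}, the filtration
induced there by $W(\s_J)$ is concentrated in degree $k$, so $W(\s_J)=W$. The
criterion passes from $J$ to every $K$ with $I\subset K\subset J$, whence
$Z_I\cap U_c\subset\Zw_I$.

For $x\in Z_K^*\cap U_c$, the cone $\s_K$ polarizes $(W,F_{c,K}(x))$. Write
$N\in\s_I$ as a limit of elements $N_\epsilon\in\s_K$. All of these operators have
weight filtration $W$, so the maps defining their primitive spaces are surjective.
Hence the Hodge components of $P_{n+k}(N_\epsilon)$ converge to those of
$P_{n+k}(N)$. The Hodge--Riemann form of $N$ is therefore semipositive. It is
nondegenerate because $W=W(N)$. Thus $F_{c,K}(x)\in\sM_I$, and $F_c(x)\in\sM_I$ by
\eqref{E:restrict}.
\end{proof}

It follows that $\Zc_I\subset\Zw_I$, and both sets are open in $Z_I$. By
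\eqref{E:change}, the $F_c$ centered on $\Zc_I$, respectively $\Zw_I$, patch to
give
\begin{gather*}
  \Psi_I:\Zc_I\to(\Gamma_I\exp(\bC\s_I))\bs\sM_I,\\
  \Theta_I:\Zw_I\to\Gamma_I\bs\sM_I^1,\qquad
  \Phi_I:\Zw_I\to\Gamma_I\bs\sD_I .
\end{gather*}

\subsection{Compactness}

\begin{lemma}\label{L:compact}
The group $\Gamma_I/\Gamma_I^{-1}$ acts properly discontinuously on $\sD_I$, and
freely if $\Gamma$ is neat. The fibres of $\Phi_I$ are compact analytic sets.
\end{lemma}

\begin{proof}
Fix $N\in\s_I$, and let $\sD'$ be the product of the period domains of the
$P_{n+k}(N)$. By the Lefschetz decomposition, $\Gamma_I/\Gamma_I^{-1}$ acts
faithfully on $\bigoplus P_{n+k}(N)$. It preserves a lattice and the
polarizations. So it acts properly discontinuously on $\sD'$, and hence on
$\sD_I$, which maps equivariantly to $\sD'$. If $\Gamma$ is neat, an element of
$\Gamma_I$ that has finite order on $\Gr^WV$ acts trivially there, so the action
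is free. The fibres of $\Phi_I$ are thus closed analytic subsets of $\Zw_I$.

Suppose that points $x_m$ of one fibre converge to $o\in Z_J^*$. We must show that
$o\in\Zw_I$. Take a chart $c$ at $o$. We may assume that all $x_m$ lie in one set
$Z_K^*\cap U_c$. The $N_j$ with $j\in K$ act as zero on $\Gr^WV$, so let
$j\in J-K$. The map $F_{c,K}$ induces a multivalued horizontal map
$Z_K^*\cap U_c\to\sD'$. Let $d_m$ be one of its values at $x_m$. Applying
\ref{i:schwarz} in the variable $\ell(t_j)$ gives
\[
  \mathrm{dist}(d_m,e^{N_j}d_m)\ \le\ 1/\mathrm{Im}\,\ell(t_j(x_m))
  \ \longrightarrow\ 0 .
\]
All these points lie in one discrete orbit of a group of isometries, so $e^{N_j}$
fixes $d_m$ for large $m$. Its action on $\Gr^WV$ is then unipotent and of finite
order, hence trivial. Lemma \ref{L:weight} gives $o\in\Zw_I$.
\end{proof}

\subsection{Continuation along a fibre}\label{S:continue}

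Let $A$ be a compact connected analytic subset of a $\Phi_I$--fibre, with its
reduced structure. For a chart $c$ centered on $A$, let $A_c$ be the component of
$A\cap U_c$ that contains the center. Call $c$ and $c'$ \emph{adjacent} if $1$ is
a transition between them at some point of $A_c\cap A_{c'}$. Fix a chart $c_0$
centered at $o\in A$, and put $F=F_{c_0}(o)$. Let $\sC$ be the set of charts
joined to $c_0$ by a chain of adjacent charts, and set
\[
  \Gamma_A=\{\gamma\in\Gamma_I\mid\gamma\sC=\sC\},\qquad
  \Gu_A=\Gamma_A\cap\Gamma_I^{-1}.
\]
The arguments below work equally well if all charts are required to lie in a
given neighborhood of $A$.

If $\gamma$ is a transition from $c$ to $c'$ at a point of $A_c\cap A_{c'}$, then
$\gamma c$ is adjacent to $c'$. This has two consequences. First, since $A$ is
connected, each of its points is the center of a chart in $\sC$. Second,
\emph{$\Gamma_A$ contains all such transitions between charts of $\sC$}. In
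particular $\exp(N_j^c)\in\Gu_A$ for $c\in\sC$.

The image of $F_c(A_c)$ in $\sD_I$ is a connected subset of a discrete orbit, so
it is a point. Adjacent charts give the same point by \eqref{E:change}. Therefore
\begin{equation}\label{E:onefibre}
  F_c(A_c)\subset C_\bC^{-1}F\qquad\text{for all }c\in\sC .
\end{equation}
The group $\Gamma_A$ fixes this point. So $\Gamma_A/\Gu_A$ is finite, and it is
trivial if $\Gamma$ is neat. The classes of the transitions in $\Gamma_A/\Gu_A$
form a locally constant cocycle. Gluing the $A_c$, $c\in\sC$, at the points where
this class is trivial gives a connected finite unramified cover
\[
  \hat A\ \longrightarrow\ A .
\]
It is projective because $A$ is, and $\hat A=A$ if $\Gamma$ is neat.

Call a real Lie subalgebra $\fh\subset\fc_\bR^{-1}$ \emph{admissible} if it is a
mixed Hodge substructure for $(W,F)$ and
\begin{equation}\label{E:admissible}
  \Gu_A\subset\exp(\fh),\qquad
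  F_c(A_c)\subset\exp(\fh_\bC)F\quad\text{for all }c\in\sC .
\end{equation}
By \eqref{E:onefibre}, $\fc_\bR^{-1}$ is admissible.

\begin{lemma}\label{L:fc}
In Lemma \ref{L:alpha}, suppose that $\fh$ is admissible and that $\fh'$ contains
all $N_j^c$, $c\in\sC$. Then each of the holomorphic maps
\[
  f_c=\alpha\circ F_c:A_c\to H_\bC/F^0H
\]
is constant modulo $F^{-1}H$. Near a point with transition $\gamma\in\Gu_A$ we
have $f_{c'}=f_c+\log\gamma$.
\end{lemma}

\begin{proof}
The second claim is \eqref{E:change} composed with $\alpha$. On a dense open
subset, $A_c$ is smooth and locally contained in a single $Z_K^*$. There
$f_c=\alpha\circ F_{c,K}$ and $F_{c,K}$ is horizontal, so $df_c$ takes its values
in $F^{-1}H/F^0H$. The first claim follows, as $A_c$ is connected.
\end{proof}

\section{The map $\Theta_I$ along a fibre of $\Phi_I$}

Fix $F\in\sM_I$. The quotient $E=\fc^{-1}/\fc^{-2}$ is a Hodge structure of weight
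$-1$. Let $E_\bZ\simeq\Gamma_I^{-1}/\Gamma_I^{-2}$ be the image of
$\log\Gamma_I^{-1}$ in $E_\bQ$, and put
\[
  T=E_\bC/(F^0E+E_\bZ).
\]

\begin{theorem}\label{T:abelian}\
\begin{enumerate}[label=\emph{(\alph*)}]
\item The group $T$ is the quotient of a complex vector space by a discrete
subgroup. It is a compact torus exactly when $E_\bZ$ has full rank. The
$\pi_0$--fibre through $F$ is the quotient of $T$ by a finite group, which is
trivial if $\Gamma$ is neat.
\item The largest compact complex subtorus $\sJ\subset T$ tangent to
$F^{-1}E/F^0E$ is an abelian variety. The bundles $\Lambda_M$ of
\S\ref{S:bundle} are ample on every translate of $\sJ$.
\item Let $A$ be a connected component of the $\Phi_I$--fibre over the image of
$F$. Then $\Theta_I|_A$ lifts to a holomorphic map from $\hat A$ to a translate of
$\sJ$.
\end{enumerate}
\end{theorem}

\noindent The subtorus $\sJ$ exists because the sum of two such subtori is
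another.

\begin{remark}\label{R:compact}
The group $E_\bZ$ has full rank when $\Gamma_I^{-1}$ is arithmetic in $C^{-1}$, as
it is taken to be in \cite[\S4]{GGR}. For an arbitrary monodromy group the
$\pi_0$--fibres need not be compact. For example, add a nonzero constant Hodge
structure of type $(1,0)+(0,1)$ to the standard variation on a modular curve. At a
cusp one then has $E\ne0$ and $E_\bZ=0$. Nothing below requires $T$ to be compact.
\end{remark}

\subsection{The fibres of $\pi_0$: proof of (a)}\label{S:fibres}

Apply Lemma \ref{L:alpha} to $\fc^{-2}_\bR\subset\fc^{-1}_\bR$. It identifies the
fibre of $\sM_I^1\to\sD_I$ through $F$ with $E_\bC/F^0E\simeq E_\bR$, and
$\Gamma_I^{-1}$ acts there by the translations $E_\bZ$. This group is discrete,
since $\log\gamma$ and the integral operator $\gamma-1$ induce the same maps
$\Gr^W_k\to\Gr^W_{k-1}$. The $\pi_0$--fibre is the quotient of $T$ by the
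stabilizer in $\Gamma_I/\Gamma_I^{-1}$ of a point of $\sD_I$, and Lemma
\ref{L:compact} applies to that stabilizer. \qed

\smallskip
This also shows that the $\Gamma_I$--orbits in $\sM_I^1$ are closed and discrete.
So the fibres of $\Theta_I$ are closed analytic subsets of the fibres of $\Phi_I$,
and they too are compact.

\subsection{The line bundles $\Lambda_M$}\label{S:bundle}

Fix $N\in\s_I$, and let $Y$ act on $\Gr^W_kV$ by $k-n$. There is a unique
$M\in\Gr^W_2\fg_\bQ$ for which $\{M,Y,N\}$ is an $\mathfrak{sl}_2$--triple on
$\Gr^WV$, with $[M,N]=Y$. It is the preimage of $-2N$ under the isomorphism
$(\ad N)^2:\Gr^W_2\fg\to\Gr^W_{-2}\fg$. So $M$ is fixed by $C$, and it has type
$(1,1)$ at every point of $\sM_I$. Consequently the rational linear form
\[
  \mu(x)=\sQ(M,x),\qquad x\in\fc^{-2},
\]
is $C$--invariant. It vanishes on $\fc^{-3}$, and on $F^0\fc^{-2}$ for every
$F\in\sM_I$. Thus $\chi(e^x)=e^{-2\pi\bi\mu(x)}$ is a character of $C_\bC^{-2}$
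that is trivial on the stabilizers of points of $\sM_I$. Let
\[
  \Lambda_M=C_\bC^{-2}\bs(\sM_I\times\bC),\qquad g\cdot(F,z)=(gF,\chi(g)z),
\]
be the associated holomorphic line bundle on $\sM_I^1$. Writing $\langle F\rangle$
for the class of $(F,1)$, we have
\begin{equation}\label{E:frame}
  \langle e^xF\rangle=e^{2\pi\bi\mu(x)}\langle F\rangle,\qquad x\in\fc_\bC^{-2}.
\end{equation}
Since $\mu$ is invariant, $C_\bR$ acts on $\Lambda_M$ by
$g\langle F\rangle=\langle gF\rangle$.

We always assume the normalization
\begin{equation}\label{E:normal}
  \mu(\log\gamma)\in\bZ\qquad\text{for all }\gamma\in\Gamma_I^{-2}.
\end{equation}
It is implied by the one in \cite[\S4.3]{GGR}. It holds whenever $M$ preserves the
lattice in $\Gr^WV$, so it can be arranged by replacing $(N,M)$ with $(N/k,kM)$.
By \eqref{E:frame} and \eqref{E:normal}, $\Gamma_I^{-2}$ acts trivially on
$\Lambda_M$. So $\Lambda_M$ descends to $T$. It also descends to
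$\Gamma_I\bs\sM_I^1$, as an orbifold bundle if there are finite stabilizers.

\begin{remark}\label{R:same}
This is the bundle of \cite[\S4.2]{GGR}. There one fixes a rationally split base
point $F$ and writes $\zeta\in\sM_I$ as $ge^xF$, with $g$ in a Levi factor of
$C_\bR$ and $x\in\fc_\bC^{-1}\cap\ff^\perp$. One sets
$f_M(\zeta)=\exp2\pi\bi\mu(x^{-1,-1})$, and the bundle is given by the factor of
automorphy $f_M(\gamma\zeta)/f_M(\zeta)$. Now
$[\fc^{-2},\fc^{-1}]\subset\fc^{-3}$. So applying $e^y$, with $y\in\fc_\bC^{-2}$,
adds $(\Ad_g^{-1}y)^{-1,-1}$ to $x^{-1,-1}$ and multiplies $f_M$ by
$e^{2\pi\bi\mu(y)}$. Hence $\langle\zeta\rangle/f_M(\zeta)$ is a frame of our
bundle over $\sM_I^1$, holomorphic along the fibres over $\sD_I$. In this frame
$\gamma$ acts by $f_M(\gamma\zeta)/f_M(\zeta)$.
\end{remark}

\subsection{Positivity: proof of (b)}

The group $C_\bR^{-1}$ acts transitively on $E_\bC/F^0E$ by translations. The
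stabilizer $C_\bR^{-2}$ acts on $\Lambda_M$ by a unitary character. So over this
fibre $\Lambda_M$ has an invariant hermitian metric with
$\|\langle F\rangle\|=1$, and the metric descends to $T$.

Choose a subspace $\fe\subset\overline{F^0\fc^{-1}}$ that maps isomorphically onto
$\overline{F^0E}\simeq E_\bC/F^0E$. Then $x\mapsto\langle e^xF\rangle$, for
$x\in\fe$, is a holomorphic frame. Since $e^{-\bar x}$ fixes $F$,
\[
  e^{x+\bar x}F=e^{x+\bar x}e^{-\bar x}F=e^ye^xF,\qquad
  y\equiv-\tfrac12[x,\bar x]\mod\fc_\bC^{-3}.
\]
The vector $\langle e^{x+\bar x}F\rangle$ has norm one, so \eqref{E:frame} gives
\[
  \|\langle e^xF\rangle\|=e^{-\pi h(x)},\qquad h(x)=-\bi\,\mu([x,\bar x]).
\]
The curvature is therefore a positive multiple of the constant hermitian form $h$.
By Kodaira's theorem, it suffices to show that $h$ is positive on
$E^{-1,0}\simeq F^{-1}E/F^0E$.

This last step is the same as in \cite[\S4]{GGR}. Let
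$0\ne x\in E^{-1,0}\subset\Gr^W_{-1}\fg_\bC$, and put $u=[M,x]$. From $[N,x]=0$
and $[Y,x]=-x$ we get $[N,u]=x$. So $u$ is nonzero and primitive of type $(0,1)$,
and \ref{i:adjoint} gives
\[
  0<-\bi\,\sQ(u,[N,\bar u])=-\bi\,\sQ([M,x],\bar x)=h(x).
\]
This proves (b). \qed

\subsection{The image of $\Theta_I$: proof of (c)}

A change of $F$ within $C_\bC^{-1}F$ only moves the origin of $T$, so we may take
$F=F_{c_0}(o)$ as in \S\ref{S:continue}. Apply Lemma \ref{L:fc} to
$\fc_\bR^{-2}\subset\fc_\bR^{-1}$. The $f_c$ patch to a holomorphic map
$f:\hat A\to T$ that lifts $\Theta_I$. Let $R$ be a projective resolution of an
irreducible component of $\hat A$. On $R$, the differential $df$ is a holomorphic
one-form with values in $F^{-1}E/F^0E$ and periods in $E_\bZ$. So, up to
translation, $R\to T$ factors through a homomorphism $\mathrm{Alb}(R)\to T$ whose
image is tangent to $F^{-1}E/F^0E$. That image lies in $\sJ$. Each irreducible
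component of $\hat A$ is thus mapped into a coset of $\sJ$. These cosets coincide
because $\hat A$ is connected. \qed

\section{Theta bundles and normal bundles}

The bundle $\Theta_I^*\Lambda_M$ is obtained by pulling $\Lambda_M$ back under the
local lifts $Z_I\cap U_c\to\sM_I^1$ and gluing by the transitions $\gamma$. These
are well defined modulo $\Gamma_I^{-2}$, which acts trivially.

\begin{theorem}\label{T:theta}
For each $Z_j$ that meets $\Zw_I$, the number $m_j=\sQ(M,N_j)$ is an integer, and
it is the same in all charts centered on $\Zw_I\cap Z_j$. There is an isomorphism
of holomorphic line bundles
\[
  \Theta_I^*\Lambda_M\ \simeq\ \sum_j m_j[Z_j]\big|_{\Zw_I}.
\]
In particular, for every connected component $A$ of a $\Phi_I$--fibre,
\[
  \Theta_I^*\Lambda_M\big|_A\ \simeq
  \sum_{Z_j\cap A\ne\emptyset}\sQ(M,N_j)\,[Z_j]\big|_A .
\]
\end{theorem}

\begin{proof}
The number $\mu(N_j)$ is an integer by \eqref{E:normal}. A change of chart at a
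point of $\Zw_I\cap Z_j$ conjugates $N_j$ by an element of $\Gamma_I$, which does
not change $\mu(N_j)$. The set $\Zw_I\cap Z_j$ is connected, since it lies between
$Z^*_{I\cup\{j\}}$ and its closure. So $m_j$ is well defined.

The section $\langle F_c\rangle$ is a frame of $\Theta_I^*\Lambda_M$ on
$Z_I\cap U_c$. Substituting \eqref{E:change} into \eqref{E:frame} gives
\[
  \langle F_{c'}\rangle\ =\
  \frac{\prod_{j\in J}t_j^{\,m_j}}{\prod_{j\in J'}(t_j')^{m_j}}\
  \gamma\langle F_c\rangle .
\]
The local generators $\prod_{j\in J}t_j^{-m_j}$ of
$\mathcal{O}_{\olB}(\sum m_jZ_j)$ transform by the same units. So
$\langle F_c\rangle\mapsto\prod_{j\in J}t_j^{-m_j}$ is the required isomorphism.
Finally, $[Z_j]|_A$ is trivial when $Z_j$ misses $A$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary 5.4]{GGR}}]
If $\Theta_I|_A$ has finite fibres, for instance if its differential is injective,
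then $\sum\sQ(M,N_j)[Z_j]|_A$ is ample.
\end{corollary}

\begin{proof}
The map from $\hat A$ to a translate of $\sJ$ is finite, so $\Lambda_M$ pulls back
to an ample bundle on $\hat A$. Ampleness descends along the finite surjection
$\hat A\to A$.
\end{proof}

\section{The map $\Psi_I$ along a fibre of $\Theta_I$}

Let $A$ now be a compact connected analytic subset of a $\Theta_I$--fibre, and
keep the notation of \S\ref{S:continue}. Let $\s_A$ be the union of the monodromy
cones of the charts in $\sC$, and put
\[
  \fs=\bQ\s_A=\mathrm{span}_\bQ\{N_j^c\mid c\in\sC\}\ \subset\ \fc_\bQ^{-2}.
\]
This space is stable under $\Gamma_A$, hence under each $\Ad\exp(N_j^c)$ and its
logarithm $\ad N_j^c$. So $\fs$ is a Lie algebra and $\exp(\fs)$ is a group.

\begin{theorem}\label{T:rigid}\
\begin{enumerate}[label=\emph{(\alph*)}]
\item We have $\Gu_A\subset\exp(\fs)$, and $F_c(A_c)\subset\exp(\fs_\bC)F$ for all
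$c\in\sC$.
\item We have $\fs_\bC\subset\bigoplus_{p>0}\fg^{-p,-p}$. In particular
$\exp(\fs_\bC)$ preserves $\sS$ and fixes $F_\infty$.
\item For each $j$, and each connected component of the preimage of $Z_j$ in
$\hat A$, choose one $N_j^c$ with $c\in\sC$ centered on that component. Every such
choice generates the Lie algebra $\fs$.
\end{enumerate}
\end{theorem}

If $\Zc_I=\Zw_I$, then $\fs=\bQ\s_I$. Part (a) therefore gives the following, for
any $\Gamma$.

\begin{corollary}[{\cite[Corollary 6.11]{GGR}}]
If $\Zc_I=\Zw_I$, then $\Psi_I$ is constant on each connected component of each
$\Theta_I$--fibre.
\end{corollary}

Put $\Gamma'=\Gamma\cap\exp(\fs)$. By (b) it fixes $F_\infty$, so it is the group
$\Gamma'_{I,\infty}$ of \cite{GGR}.

\begin{theorem}[{\cite[Theorem 6.9]{GGR}}]\label{T:lift}
Let $\Gamma$ be neat, and let $A$ be a connected component of a
$\Theta_I$--fibre. There is a neighborhood $X\subset\olB$ of $A$ such that
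$\Phi|_{B\cap X}$ lifts to $\Gamma'\bs(\sD\cap\sS)$, and there is a commutative
diagram
\[
\begin{tikzcd}[column sep=small]
  \Zc_I\cap X \arrow[r,"\Psi'"] \arrow[d,hook]
  & (\Gamma'\exp(\bC\s_I))\bs(\sM_I\cap\sS) \arrow[r] \arrow[d]
  & (\Gamma_I\exp(\bC\s_I))\bs\sM_I \arrow[dd,"\pi_1"] \\
  \Zw_I\cap X \arrow[r,"\Psi''"] \arrow[rd,"\Theta'"']
  & \exp(\fs_\bC)\bs(\sM_I\cap\sS) \arrow[d] & \\
  & \sS_I^1 \arrow[r] & \Gamma_I\bs\sM_I^1
\end{tikzcd}
\]
in which $\Psi'$ lifts $\Psi_I$ and $\Theta'$ lifts $\Theta_I$. The map $\Psi''$
is constant on each connected component of each $\Theta'$--fibre.
\end{theorem}

\begin{remark}\label{R:reading}
In \cite{GGR}, neatness is introduced at the start of \S6.1 and is needed for the
lifts constructed there. We use it only for Theorem \ref{T:lift}. Also, the cones
along $A$ are defined there only up to monodromy, and part of the theorem is that
they determine a well-defined group $\exp(\bQ\s_A)$. Here $\s_A$ contains all the
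determinations, and Theorem \ref{T:rigid}(c) says that any one choice generates
the same group. We do not claim that one choice spans $\fs$ as a vector space. By
(c), it does so exactly when the exponential of its span is a group.
\end{remark}

\subsection{The maximum principle}

Let $H$ be a real mixed Hodge structure with weights $\le-2$. Then
\begin{equation}\label{E:opposed}
  F^{-1}H\cap\overline{F^0H}=0,
\end{equation}
because this holds on every weight graded piece. In particular
$H_\bR\cap F^0H=0$.

\begin{lemma}\label{L:max}
Let $f_c:A_c\to H_\bC/F^0H$, $c\in\sC$, be holomorphic maps that are constant
modulo $F^{-1}H$. Suppose that on overlaps in $\hat A$ they differ by elements of
$H_\bR$. Then every $f_c$ is constant.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear form on $H_\bC$ that is defined over $\bR$ and vanishes
on $F^0H$. The functions $\mathrm{Im}(\lambda\circ f_c)$ patch to a pluriharmonic
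function on the compact connected space $\hat A$. It is constant by the maximum
principle, so each $\lambda\circ f_c$ is constant. The common kernel of these
$\lambda$ is $F^0H+\overline{F^0H}$. Thus $f_c$ is constant modulo this subspace,
and also modulo $F^{-1}H$. By \eqref{E:opposed}, the two subspaces intersect in
$F^0H$.
\end{proof}

\subsection{Proof of Theorem \ref{T:rigid}}

The $\Gamma_I$--orbits in $\sM_I^1$ are discrete. So, as for \eqref{E:onefibre},
all the $F_c(A_c)$ lie over one point of $\sM_I^1$. The group $\Gu_A$ fixes this
point, and hence lies in $\Gamma_I^{-2}$ by \S\ref{S:fibres}. In other words
$\fc_\bR^{-2}$ is admissible. Choose an admissible $\fh\subset\fc_\bR^{-2}$ of
least dimension. It contains $\fs$, since $\exp(N_j^c)\in\Gu_A$. We claim that the
ideal
\[
  \fh'=[\fh,\fh]+\fs_\bR
\]
is also admissible.

First we check that $\fh'$ is a mixed Hodge substructure. The commutator
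$[\fh,\fh]$ is one, because the bracket is a morphism. At the center of $c$, the
value of $F_c$ is $gF$ for some $g\in\exp(\fh_\bC)$, and \ref{i:lmhs} gives
$\Ad_g^{-1}N_j^c\in F^{-1}\fh$. So the class of $N_j^c$ in $\fh/[\fh,\fh]$ is real
and lies in $F^{-1}\cap W_{-2}$. Such classes span a substructure of type
$(-1,-1)$, and $\fh'$ is its preimage.

Now apply Lemma \ref{L:fc} to $H=\fh/\fh'$. By Lemma \ref{L:max}, each $f_c$ is
constant. Adjacent charts give the same constant, and $f_{c_0}(o)=0$. Hence all
$f_c$ vanish, which means that $F_c(A_c)\subset\exp(\fh_\bC')F$. For
$\gamma\in\Gu_A$, the class of $\log\gamma$ in $H_\bC/F^0H$ is
$f_{\gamma c_0}(o)=0$. Since $H_\bR\cap F^0H=0$, we get $\log\gamma\in\fh'$. This
proves the claim.

By minimality $\fh'=\fh$, so $\fs$ spans $\fh/[\fh,\fh]$. A subset of a nilpotent
Lie algebra that spans the abelianization generates the algebra. Therefore
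$\fh=\fs_\bR$, and (a) is \eqref{E:admissible}.

The same principle gives the other two parts. We have seen that $\fh/[\fh,\fh]$
has type $(-1,-1)$. So $\fh_\bC\cap\fg^{-1,-1}$ generates $\fh_\bC$, which gives
(b). By (a), the transitions on $\hat A$ act trivially on $\fs/[\fs,\fs]$. So the
class of $N_j^c$ in this quotient is locally constant on the preimage of $Z_j$,
which gives (c). \qed

\subsection{Proof of Theorem \ref{T:lift}}

\emph{Step 1: the lifts.} For $c\in\sC$ let $X_c=F_c^{-1}(\sS)-(A-A_c)$. This set
is open, and $X_c\cap A=A_c$ by Theorem \ref{T:rigid}(a) and (b). Cover $A$ by
finitely many open sets $X_c'$, each relatively compact in the corresponding
$X_c$. The local monodromies of these charts lie in $\Gamma'$. So the condition
that the transitions from $c$ to $c'$ at $x$ lie in $\Gamma'$ does not depend on
branches, and it is locally constant in $x$. It holds on $A_c\cap A_{c'}$, because
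$\Gamma_A=\Gu_A\subset\Gamma'$. The points of
$\overline{X_c'}\cap\overline{X_{c'}'}$ at which it fails therefore form a compact
set disjoint from $A$. Let $X$ be the complement of these sets in $\bigcup X_c'$.

On $X$, every factor in \eqref{E:change} belongs to $\exp(\fs_\bC)$, and this
group preserves $\sS$. Hence the $\tPhi_c$ patch to the lift of $\Phi$, and the
$F_c$ patch to $\Psi''$ and $\Theta'$. Near a point of $Z_K^*\subset\Zc_I$, define
$\Psi'$ by $F_{c,K}$. By \eqref{E:change} this is well defined modulo
$\Gamma'\exp(\bC\s_I)$. The diagram commutes by construction.

\smallskip
\emph{Step 2: the fibres of $\Theta'$.} The set $A$ is a compact component of a
$\Theta'$--fibre. So it has a relatively compact open neighborhood $O$ in
$\Zw_I\cap X$ whose boundary misses that fibre. Shrink $X$ so that
\[
  \Zw_I\cap X=O-(\Theta')^{-1}(\Theta'(\partial O)).
\]
All the fibres of $\Theta'$ are now compact. Let $A'$ be a connected component of
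one of them.

The charts of Step 1 single out a $\Gamma'$--orbit of markings at each point of
$B\cap X$, and these orbits are preserved by parallel transport in $B\cap X$. Carry
out the construction of \S\ref{S:continue} along $A'$, using charts contained in
$X$ and starting from one of these markings. Every chart $b$ that is reached has a
marking of the same kind. So its monodromy logarithms lie in $\fs$, and $F_b$
represents $\Psi''$. By Theorem \ref{T:rigid}(a) applied to $A'$, all the
$F_b(A'_b)$ lie in one orbit of $\exp(\fs_\bC)$. Thus $\Psi''$ is constant on
$A'$. \qed

\end{document}
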